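\documentclass[12pt]{amsart}
\usepackage{amsfonts,latexsym,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corol}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}

\newcommand{\Cbb}{{\mathbb{C}}}
\newcommand{\Fbb}{{\mathbb{F}}}
\newcommand{\Pbb}{{\mathbb{P}}}
\newcommand{\Qbb}{{\mathbb{Q}}}
\newcommand{\Zbb}{{\mathbb{Z}}}
\newcommand{\cA}{{\mathcal{A}}}
\newcommand{\cE}{{\mathcal{E}}}
\newcommand{\cN}{{\mathcal{N}}}
\newcommand{\cO}{{\mathcal{O}}}
\newcommand{\cP}{{\mathcal{P}}}
\DeclareMathOperator{\Ell}{Ell}
\DeclareMathOperator{\Alb}{Alb}
\DeclareMathOperator{\Sym}{Sym}

\title{Integral Chern classes of birational varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Aluffi proved that the Chern classes of $K$-equivalent nonsingular
varieties are push-forwards of one class, with rational coefficients,
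from a common resolution. We prove that this holds in the integral
Chow groups once the $i$-th Chern classes are multiplied by
$\prod_p p^{\lfloor (i-1)/(p^2-1)\rfloor}$. Thus only the primes
$p\le\sqrt i$ have to be inverted. We also show that each of these
primes is needed if the class is to serve, as Aluffi's does, for
several $K$-equivalent varieties at once.

In particular, no denominators are needed for $c_1$, $c_2$, $c_3$, or
for complete varieties of dimension at most~4.
\end{abstract}

\maketitle

\section{Introduction and statement of the result}\label{intro}

The formulas that compare invariants of birational varieties usually
divide by discrepancies, and so lose integral information. Chern
classes are a case in point. Let $v:Z\to V$ and $w:Z\to W$ be proper
birational morphisms of nonsingular varieties with the same Jacobian
divisor $\sum\mu_jE_j$. Aluffi proved (\cite{Al04}, Theorem~1.1) that
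the total Chern classes of $V$ and $W$ are push-forwards of one class
in $(A_*Z)_\Qbb$. The denominators in his formula are products of the
numbers $\mu_j+1$. They depend on $Z$, and any prime may occur in
them. In this note we replace them by a universal denominator, and we
find which primes such a denominator must contain.

We work over an algebraically closed field of characteristic~0, and
write $c_i(V)$ for $c_i(TV)\cap[V]$. By a {\em $K$-family\/} we mean a
finite collection of proper birational morphisms
$v_\alpha:Z\to V_\alpha$ of nonsingular varieties, all with the same
source and the same Jacobian ideal. Aluffi's class depends only on
that ideal, so his theorem applies to every $K$-family. For $i\ge1$
let
$$N_i=\prod_{p\text{ prime}}p^{\left\lfloor\frac{i-1}{p^2-1}\right\rfloor}\quad.$$
The first nine values are $1,1,1,2,2,2,4,4,12$. A prime $p$ divides
$N_i$ exactly when $p^2\le i$.

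\begin{theorem}\label{main}
Let $v_\alpha:Z\to V_\alpha$ be a $K$-family of varieties of
dimension~$n$. Then for every $i\ge1$ there is a class
$C_i\in A_{n-i}Z$ such that
$$v_{\alpha*}(C_i)=N_i\cdot c_i(V_\alpha)$$
in the integral Chow group $A_{n-i}V_\alpha$, for all $\alpha$.
\end{theorem}

Torsion is not discarded here, and $N_i$ depends neither on the
discrepancies nor on the dimension. The set of primes dividing $N_i$
is optimal, and the exponents are close to optimal:

\begin{theorem}\label{sharp}
For every prime $p$ and every $i\ge1$ there is a $K$-family
$v_\alpha:Z\to V_\alpha$ of complex projective varieties with the
following property. If $N\in\Zbb$ and $C\in A_*Z$ satisfy
$v_{\alpha*}(C)=N\cdot c_i(V_\alpha)$ for all $\alpha$, then
$p^{\lfloor i/p^2\rfloor}$ divides $N$.
\end{theorem}

So the statement for $c_i$ holds for all $K$-families, with
coefficients in a subring $R\subset\Qbb$, if and only if every prime
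$p\le\sqrt i$ is invertible in $R$. The number $N_i$ itself is the
least possible for $i\le 6$ and for $i=8,9,12$. Two questions are left
open. One is the exact exponent of $p$ in general. The other is
whether $N_i$ can be replaced by~1 for families with only {\em two\/}
members: our smallest example, for $c_4$, has three.

Theorem~\ref{main} has consequences that the rational statement cannot
see. For instance, let $V$ and $W$ be as in the first paragraph,
complete and defined over $\Cbb$. If $a\in H^{2n-2i}(V;\Zbb/m)$ and
$b\in H^{2n-2i}(W;\Zbb/m)$ have the same pull-back to $Z$, then the
projection formula gives
$$N_i\int_V a\cdot c_i(V)=N_i\int_W b\cdot c_i(W)\quad\text{in }\Zbb/m\quad,$$
whether or not $a$ and $b$ lift to integral classes. With a separate
argument for zero-cycles, we also obtain:

\begin{corol}\label{low}
In Theorem~\ref{main} one may replace $N_i$ by $1$ if $i\le3$, or if
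$i=n$ and the varieties are complete. In particular, Aluffi's theorem
holds with integer coefficients for complete varieties of dimension at
most~$4$.
\end{corol}

Aluffi's theorem has been extended in several directions. The stringy
Chern classes of de~Fernex, Lupercio, Nevins and Uribe \cite{dFLNU}
and of Aluffi \cite{Al05} allow singularities. The push-forward
formula of Borisov and Libgober (\cite{BL}, Theorem~3.5; see also Wang
\cite{Wang}) replaces the Chern class by the elliptic class. In these
extensions the Chow groups are taken with coefficients in a
$\Qbb$-algebra. On the integral side, Satriano and Sundbo \cite{SaSu}
have shown that $K$-equivalent complex projective manifolds have
isomorphic integral cohomology groups, but their result does not
compare Chern classes. I am not aware of an earlier bound, upper or
lower, for the universal denominators in Aluffi's theorem.

Although Theorem~\ref{main} concerns ordinary Chern classes, our proof
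goes through the elliptic class. In \S\ref{basicsec} we prove a
version of the Borisov--Libgober formula that keeps track of torsion.
The method there, a residue computation followed by the factorization
theorem of \cite{AKMW}, is theirs and Wang's. The new step is in
\S\ref{proofsec}. The elliptic class is a function of a point $z$ on
an elliptic curve, and Aluffi's class is read off from its leading
terms at $z=0$. We expand it instead on a $p$-adic annulus surrounding
the torsion points of the formal group. This changes nothing on $V$,
while on $Z$ it removes the denominators $\mu_j+1$. The denominators
that remain come from the exponential of the formal group, and they
are small if the curve is supersingular at $p$. The examples for
Theorem~\ref{sharp} are built in \S\ref{examples} from products of
$p+1$ Severi--Brauer schemes.

The use of the theorem of the cube to obtain integrality is an idea
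from the work of Ando, Hopkins and Strickland \cite{AHS}; for
integrality properties of the elliptic genus see also \cite{LYZ}. Our
exponents are height-two analogues of the exponents
$\lfloor i/(p-1)\rfloor$ in the Todd denominators (cf.~\cite{Hau}),
and the threshold $p^2$ is familiar from applications of Morava
$K$-theory to Chow groups (cf.~\cite{SeSe}).

\section{The basic formula}\label{basicsec}

Fix an elliptic curve $\cE$, given by a Weierstrass equation with
integer coefficients. Its invariant differential determines a
uniformization of $\cE(\Cbb)$ by $\Cbb$. Let $\sigma(z)=z+\cdots$ be
the Weierstrass sigma function of the period lattice. Since $g_2$ and
$g_3$ are rational, $\sigma\in\Qbb[[z]]$. For an integer $a\ge1$ set
$$\Phi_a(x)=\frac{x\,\sigma(x+az)}{\sigma(x)\,\sigma(az)}
\ \in\ 1+x\,\Qbb((z))[[x]]\quad.$$

{\bf Notation:} a {\em pair\/} $(X,D)$ consists of a nonsingular
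variety $X$ and a divisor $D=\sum_j(a_j-1)D_j$, where the $a_j\ge1$
are integers and the $D_j$ are nonsingular prime divisors with normal
crossings.

Let $x_l$ be formal Chern roots of $TX$, put
$\kappa=\sum_lx_l+\sum_j(a_j-1)D_j$, and define
$$\Ell(X,D)=\frac1{\Phi_1(\kappa)}\,\prod_l\Phi_1(x_l)\,
\prod_j\frac{\Phi_{a_j}(D_j)}{\Phi_1(D_j)}\quad.$$
Up to normalization this is the elliptic class of \cite{BL}, divided
by $\Phi_1(\kappa)$. The division will be needed in
\S\ref{proofsec}.

We regard the part $\Ell_i(X,D)$ of degree $i$ as a polynomial in
indeterminates $c_1,\dots,c_i$ (the elementary symmetric functions of
the $x_l$) and $D_j$, with coefficients in $\Qbb((z))$. Because
$\Phi_1(0)=1$, it may be computed with any number $\ge i$ of roots,
and it depends only on the list of the $a_j$. Let
$$\Lambda_i\subset\Qbb((z))$$
be the {\em additive group\/} generated by the coefficients of these
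polynomials, for all finite lists $(a_j)$. Substituting the actual
Chern classes and divisors gives an element of
$A_*X\otimes_\Zbb\Lambda_i$, which we also denote by $\Ell_i(X,D)$.

\begin{theorem}\label{basic}
Let $v:Z\to V$ be a proper birational morphism of nonsingular
varieties, whose Jacobian divisor $K$ has simple normal crossing
support. Then
$$v_*\Ell_i(Z,K)=\Ell_i(V,0)\quad\text{in }A_*V\otimes_\Zbb\Lambda_i\quad.$$
\end{theorem}

The theorem will be reduced to the case of one blow-up, and that case
rests on the following identity. For variables $n_1,\dots,n_d$ and a
power series $g(\xi)$, write
$$\gamma(g)=\sum_{l=1}^d\frac{g(n_l)}{\prod_{m\ne l}(n_m-n_l)}\quad.$$

\begin{lemma}\label{residue}
Let $b_1,\dots,b_d$ be positive integers with sum $a_0$, and let
$$R(\xi)=\Phi_{a_0}(\xi)\prod_{l=1}^d
\frac{\Phi_{b_l}(n_l-\xi)}{\Phi_{b_l}(n_l)}\quad.$$
Then $R(0)=1$ and $\gamma\big((R(\xi)-1)/\xi\big)=0$.
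\end{lemma}

\begin{proof}
The first assertion is clear. For the second we may give $z$ and the
$n_l$ small general complex values. As a function of $\xi$,
$$\frac{R(\xi)}{\xi\prod_l(n_l-\xi)}=\text{const}\cdot
\frac{\sigma(\xi+a_0z)}{\sigma(\xi)}
\prod_l\frac{\sigma(\xi-n_l-b_lz)}{\sigma(\xi-n_l)}\quad.$$
Since $-a_0z+\sum(n_l+b_lz)=\sum n_l$, this function is elliptic.
Hence its residues at $0,n_1,\dots,n_d$ add up to zero. So do those of
the rational function $1/(\xi\prod_l(n_l-\xi))$. The difference of the
two functions is regular at $0$, and the sum of its residues at the
$n_l$ is $-\gamma((R-1)/\xi)$.
\end{proof}

Let $(X,D)$ be a pair, and let $S\subset X$ be an irreducible
nonsingular subvariety of codimension $d\ge2$, having normal crossings
with $\bigcup D_j$. Let $\pi:Y\to X$ be the blow-up along $S$, with
exceptional divisor $D_0$, and put $D'=\pi^*D+(d-1)D_0$. Then $(Y,D')$
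is again a pair.

\begin{prop}\label{blowup}
$\pi_*\Ell_i(Y,D')=\Ell_i(X,D)$ in $A_*X\otimes\Lambda_i$.
\end{prop}

\begin{proof}
Say that $D_1,\dots,D_r$ are the components containing $S$. The normal
bundle $\cN$ of $S$ surjects onto $\bigoplus_{j\le r}\cO(D_j)|_S$; let
$\cN'$ be the kernel. For $l\le r$ put $n_l=D_l$ and $b_l=a_l$. For
$r<l\le d$ let the $n_l$ be formal Chern roots of $\cN'$, and put
$b_l=1$. The coefficient of $D_0$ in $D'$ is then $a_0-1$, where
$a_0=\sum b_l$.

Consider the polynomial rings
$$\cP=\Zbb[c_1,c_2,\dots;\,D_j\ (j\ne0)]\quad,\quad
\cP'=\cP[c_1(\cN'),\dots,c_{d-r}(\cN')]\quad,$$
and let $\iota:D_0\to Y$ be the inclusion. Define
$$\rho:\cP\oplus\xi\,\cP'[\xi]\to A^*Y\quad,\quad
\rho(f+\xi g)=\pi^*f+\iota_*g\quad.$$
Here $c_m$ is evaluated as $c_m(TX)$, and $g$ is evaluated on
$D_0=\Pbb(\cN)$ with $\xi=c_1(\cO(-1))$. The projection and
self-intersection formulas show that $\rho$ is a ring homomorphism. We
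have $\rho(\xi)=D_0$. The proper transform of $D_j$ is $\rho(D_j-\xi)$
if $j\le r$, and $\rho(D_j)$ otherwise. The formula for the Chern
classes of a blow-up (\cite{Fu}, Theorem~15.4), which holds over
$\Zbb$, reads
$$c(TY)=\rho\left((1+c_1+c_2+\cdots)\,(1+\xi)
\prod_{l=1}^d\frac{1+n_l-\xi}{1+n_l}\right)\quad.$$

Make these substitutions in $\Ell(Y,D')$. They leave $\kappa$
unchanged, and the result is $\Ell(X,D)\cdot R(\xi)$, with $R$ as in
Lemma~\ref{residue}. The substitutions have integer coefficients.
Therefore
$$\Ell_i(Y,D')=\pi^*\Ell_i(X,D)+\iota_*g\quad\text{in }A_*Y\otimes\Lambda_i\quad,$$
where $g\in\cP'[\xi]\otimes\Lambda_i$ is the part of degree $i-1$ of
$\Ell(X,D)\cdot(R(\xi)-1)/\xi$.

Push-forward along $\Pbb(\cN)\to S$ is given on such polynomials by
the $\cP'$-linear map $\gamma:\cP'[\xi]\to\cP'$. So it is enough to
show that $\gamma(g)=0$ in $\cP'\otimes\Lambda_i$. As $\cP'$ is a free
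abelian group, this may be checked in $\cP'\otimes\Qbb((z))$, where it
follows from Lemma~\ref{residue}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{basic}]
By the theorems of Nagata and Hironaka, $v$ is the restriction over
$V$ of a morphism of complete varieties satisfying the same
hypotheses. The asserted formula restricts to open subsets, so we may
assume that $V$ is complete.

Let $U\subset V$ be the largest open set over which $v$ is an
isomorphism. Its complement in $Z$ is the support of $K$. By
Hironaka's theorem there is a sequence $V'\to V$ of blow-ups, with
nonsingular centers disjoint from $U$ and having normal crossings with
the exceptional divisors, such that $V'\setminus U$ is a simple normal
crossing divisor. By \cite{AKMW}, Theorem~0.3.1, the varieties $Z$ and
$V'$ are connected by a sequence of blow-ups and blow-downs with
nonsingular centers disjoint from $U$. Moreover each intermediate
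variety maps to $Z$ or to $V'$, the complement of $U$ in it is a
simple normal crossing divisor, and the centers have normal crossings
with these divisors.

Every variety in the resulting chain from $Z$ to $V$ maps to $V$, and
forms a pair with the Jacobian divisor of that map. By the chain rule,
consecutive pairs are related as in Proposition~\ref{blowup}. Hence
the push-forward of $\Ell_i$ to $V$ is constant along the chain.
\end{proof}

\section{Proof of the theorem}\label{proofsec}

Fix a prime $p$, and write
$$q=p^2\quad,\qquad\nu_i=\left\lfloor\frac{i-1}{q-1}\right\rfloor
\quad(i\ge1)\quad,\qquad\nu_0=0\quad.$$
There is a supersingular elliptic curve over $\Fbb_p$ (\cite{Wat},
Theorem~4.1). From now on $\cE$ is obtained by lifting its Weierstrass
equation to $\Zbb$.

We use the formal group of $\cE$ as in \cite{Si}, Chapter~IV. Its
group law, in the usual parameter $t$, has integer coefficients. Let
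$[a](t)\in\Zbb[[t]]$ be multiplication by $a$. For $a\ge1$ this series
is nonzero modulo $p$, and supersingularity means that $[p](t)$ has
order $q$ modulo $p$. Let $e(z)=z+\cdots\in\Qbb[[z]]$ be the
exponential of the formal group. Under the complex uniformization we
have $t=e(z)$, and we use this to identify $\Qbb((z))$ with
$\Qbb((t))$.

\begin{lemma}\label{exp}
Let $\varpi^{q-1}=p$. Then $e(\varpi x)/\varpi$ lies in
$\Gamma:=x+x^2\,\Zbb_p[\varpi][[x]]$.
\end{lemma}

\begin{proof}
The set $\Gamma$ is a group under composition, and is closed under
coefficientwise limits. The coefficients of $[p](t)=pt+\cdots$ in
degrees less than $q$ are divisible by $p$. Hence
$f(x)=[p](\varpi x)/(p\varpi)$ lies in $\Gamma$, and so does
$f_s(x)=p^{-s}f(p^sx)$ for all $s\ge0$. By induction,
$$\frac{[p^s](\varpi x)}{p^s\varpi}=f_{s-1}\circ\cdots\circ f_0(x)\in\Gamma\quad.$$
If $\ell$ is the inverse series of $e$, then
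$p^{-s}[p^s](t)=p^{-s}e(p^s\ell(t))$ tends to $\ell(t)$ as
$s\to\infty$. Thus $\ell(\varpi x)/\varpi$ lies in $\Gamma$, and its
inverse is $e(\varpi x)/\varpi$.
\end{proof}

We compare $\sigma$ with $e$ by means of the symmetric series
$$\beta(x,w)=\frac{\sigma(x+w)}{\sigma(x)\sigma(w)}\cdot
\frac{e(x)e(w)}{e(x+w)}\ \in\ \Qbb[[x,w]]\quad,$$
which has constant term~1. We need no integrality for $\beta$ itself,
only the following consequence of the theorem of the cube.

\begin{lemma}\label{cube}
The series $u=\beta(x,w)\beta(y,w)/\beta(x+y,w)$ is a unit in the ring
$\Zbb_{(p)}[[e(x),e(y),e(w)]]$.
\end{lemma}

\begin{proof}
For nonempty $I\subset\{1,2,3\}$ let $m_I:\cE^3\to\cE$ be the sum of
the coordinates in $I$, and put $t_I=t\circ m_I$. Then
$$u=\frac{\sigma(x+y)\sigma(x+w)\sigma(y+w)}
{\sigma(x)\sigma(y)\sigma(w)\sigma(x+y+w)}\cdot
\frac{t_1t_2t_3t_{123}}{t_{12}t_{13}t_{23}}\quad.$$
The first factor is elliptic in each variable, so it is a rational
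function on $\cE^3_\Cbb$. Its divisor is $\sum_I(-1)^{|I|}m_I^*(0)$.
Hence the divisor of $u$ is defined over $\Qbb$. Since $u$ takes the
value~1 at the origin, $u$ itself is defined over~$\Qbb$.

Now view $\cE^3$ as a smooth scheme over $\Zbb_{(p)}$, and consider
its local ring at the origin of the special fiber. This ring is
regular, and $t_I$ is an equation for $m_I^*(0)$ in it. So $u$ has no
horizontal zeros or poles there, and is a unit times a power of $p$.
The power is trivial, because $u=1$ on the zero section. Completing
along the zero section gives the statement.
\end{proof}

Let $\cA\subset\Qbb((t))$ be the ring obtained from $\Zbb_{(p)}[[t]]$
by inverting all the series $[a](t)$, $a\ge1$.

\begin{corol}\label{shape}
As a series in the variables $x_l$ and $D_j$, we have
$\Ell(X,D)=\Theta\cdot\Psi$, where
$$\Theta=\frac{e(\kappa)}{\kappa}\prod_l\frac{x_l}{e(x_l)}\quad,$$
and $\Psi$ is a power series in the $e(x_l)$ and $e(D_j)$, with
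constant term $1$ and coefficients in $\cA$. If $D=0$, the
coefficients of $\Psi$ lie in $\Zbb_{(p)}[[t]][1/t]$.
\end{corol}

\begin{proof}
We have
$$\Phi_a(x)=\frac x{e(x)}\cdot\frac{e(x+az)}{e(az)}\cdot\beta(x,az)\quad.$$
The first factors contribute $\Theta$. The second factor is the formal
sum of $e(x)$ and $[a](t)$, divided by $[a](t)$. It is thus a series
in $e(x)$ with constant term~1 and coefficients in
$\Zbb[[t]][1/[a](t)]$. Note that $e(\kappa)$ is a series in the
$e(x_l)$ and $e(D_j)$ with integer coefficients.

Finally, modulo units of $\Zbb_{(p)}[[t,e(x_l),e(D_j)]]$,
Lemma~\ref{cube} and the symmetry of $\beta$ give
$$\beta(D_j,a_jz)\equiv\beta(D_j,z)^{a_j}\quad,\qquad
\beta(\kappa,z)\equiv\prod_l\beta(x_l,z)\prod_j\beta(D_j,z)^{a_j-1}\quad.$$
So the third factors together contribute such a unit. The constant
term of $\Psi$ is~1 because this holds for $\Ell(X,D)$ and $\Theta$.
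\end{proof}

In particular $\Lambda_i\subset\cA[1/p]$. We now define the expansion
mentioned in \S\ref{intro}. The $p$-adic completion of
$\Zbb_p[[t]][1/t]$ is the ring
$$\widehat\cA=\Big\{\sum_{m\in\Zbb}r_mt^m\ :\ r_m\in\Zbb_p,\quad
r_m\to0\text{ as }m\to-\infty\Big\}\quad.$$
It is a local ring with maximal ideal $(p)$ and residue field
$\Fbb_p((t))$. Each $[a](t)$ is nonzero modulo $p$, hence invertible
in $\widehat\cA$. The inclusion of $\Zbb_{(p)}[[t]]$ therefore extends
to a ring homomorphism $\cA\to\widehat\cA$. Invert $p$, and let
$$\lambda_i:\cA[1/p]\to\Qbb_p$$
be the coefficient of $t^{-i}$ in the image. This map is
$\Qbb$-linear, and $\lambda_i(\cA)\subset\Zbb_p$. On
$\Zbb_{(p)}[[t]][1/t,1/p]$ it is the ordinary Laurent coefficient. On
the rest of $\cA$ it need not be: the ordinary coefficient of $t^{-1}$
in $1/[p](t)$ is $1/p$.

Define polynomials $s_i$ of degree $i$ in the Chern classes by
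$\sum s_i=(1+c_1+c_2+\cdots)/(1+c_1)$.

\begin{prop}\label{functional}
For $i\ge1$, the map $p^{\nu_i}\lambda_i$ sends $\Lambda_i$ into
$\Zbb_p$. Applying $\lambda_i$ to the coefficients of the polynomial
$\Ell_i(V,0)$ gives $s_i$.
\end{prop}

\begin{proof}
By Corollary~\ref{shape},
$$\Ell_i(X,D)=\Theta_i+\sum_M\psi_M\cdot(\Theta M)_i\quad,\qquad\psi_M\in\cA\quad,$$
where $M$ runs over the monomials of degrees $1,\dots,i$ in the
$e(x_l)$ and $e(D_j)$. The coefficients of $\Theta_i$ are rational
numbers, so $\lambda_i$ kills them.

Multiply all the variables $x_l$, $D_j$ by $\varpi$. By
Lemma~\ref{exp}, the coefficients of $\Theta$ become integral, and
those of $M$ become multiples of $\varpi$. The effect on
$(\Theta M)_i$ is multiplication by $\varpi^i$. Hence the coefficients
of $(\Theta M)_i$ have $p$-adic valuation at least $-(i-1)/(q-1)$.
They are rational, so their valuation is at least $-\nu_i$. Since
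$\lambda_i(\psi_M)\in\Zbb_p$, the map $p^{\nu_i}\lambda_i$ is integral
on the coefficients of $\Ell_i(X,D)$ as a polynomial in the $x_l$ and
$D_j$. The coefficients with respect to the $c_m$ and $D_j$ are
integer combinations of these. This proves the first assertion.

When $D=0$, the last part of Corollary~\ref{shape} shows that
$\lambda_i$ takes the ordinary coefficient of $t^{-i}$. The series
$$\Phi_1(zx)=\frac{zx\,\sigma(z(1+x))}{\sigma(zx)\,\sigma(z)}$$
is regular at $z=0$, with value $1+x$. So $z^i\Ell_i(V,0)$ is regular
at $z=0$, with value $s_i$. The second assertion follows, since
$t=z+\cdots$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Blowing up $Z$ preserves the equality of the Jacobians, and a solution
on a blow-up pushes forward to a solution on $Z$. So we may assume
that the common Jacobian divisor $K$ has simple normal crossing
support. For the pair $(Z,K)$ we have
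$\kappa=c_1(TZ)+K=v_\alpha^*c_1(TV_\alpha)$ for every $\alpha$.

Put $Q_0=[Z]$. For $j\ge1$ let $Q_j\in A_{n-j}Z\otimes\Zbb_p$ be the
image of $\Ell_j(Z,K)$ under $1\otimes p^{\nu_j}\lambda_j$.
Theorem~\ref{basic} and Proposition~\ref{functional} give
$v_{\alpha*}Q_j=p^{\nu_j}s_j(V_\alpha)$. Since $c_i=s_i+c_1s_{i-1}$,
the projection formula yields
$$v_{\alpha*}\big(Q_i+p^{\nu_i-\nu_{i-1}}\,\kappa\cdot Q_{i-1}\big)
=p^{\nu_i}c_i(V_\alpha)\quad\text{in }A_{n-i}V_\alpha\otimes\Zbb_p\quad.$$

Let $J$ be the cokernel of
$A_{n-i}Z\to\bigoplus_\alpha A_{n-i}V_\alpha$, and let $\delta\in J$
be the class of $(c_i(V_\alpha))_\alpha$. We have shown that
$N_i\delta$ vanishes in $J\otimes\Zbb_p$. By faithful flatness it
vanishes in $J\otimes\Zbb_{(p)}$. As $p$ was arbitrary, $N_i\delta=0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{low}]
Only the case $i=n$ needs an argument. We may assume that $Z$ is
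projective and that the Jacobian divisor has simple normal crossing
support. The maps $v_{\alpha*}:A_0Z\to A_0V_\alpha$ are isomorphisms
(\cite{Fu}, Example~16.1.11). Let $y_\alpha\in A_0Z$ correspond to
$c_n(V_\alpha)$. By Theorem~\ref{main} the differences of the
$y_\alpha$ are torsion, and we must show that they vanish.

An Albanese map $a:Z\to\Alb Z$ factors as $a_\alpha\circ v_\alpha$,
since a rational map from a nonsingular variety to an abelian variety
is a morphism. The proof of Theorem~3.1 in \cite{Al04} provides a
$\Qbb$-valued constructible function $f$ on $Z$ whose push-forward to
every $V_\alpha$ is the constant function~$\mathbf 1$. Thus the {\em
integer\/}-valued function $a_{\alpha*}\mathbf 1=a_*f$ does not depend
on $\alpha$. By MacPherson's natural transformation (\cite{Fu},
Example~19.1.7), neither does
$a_{\alpha*}c_n(V_\alpha)=a_*y_\alpha\in A_0(\Alb Z)$. So the
differences of the $y_\alpha$ have trivial image in $\Alb Z$. By
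Roitman's theorem \cite{Ro}, the Albanese map is injective on the
torsion subgroup of $A_0Z$.
\end{proof}

\section{The examples}\label{examples}

In this section the ground field is $\Cbb$. We keep the notation
$q=p^2$, and projective bundles parametrize lines.

Let $U_0,\dots,U_p$ be copies of $\Cbb^p$, and let $G$ be the image of
$\prod_kGL(U_k)$ in $GL(U_0\otimes\cdots\otimes U_p)$. It acts on
$P=\prod_k\Pbb(U_k)$ and on the line bundle $\cO(-1,\dots,-1)$. The
group $G$ is connected and reductive, with center of positive
dimension. For such a group, Ekedahl \cite{Ek} constructs a $G$-torsor
over a nonsingular projective variety $B$ such that
$H^m(BG;\Zbb)\to H^m(B;\Zbb)$ is an isomorphism for all $m$ up to any
given bound. We take the bound $2q+1$. (A reader content with
quasi-projective examples may use the approximations to $BG$ of
\cite{To} instead.)

Let $E\to B$ be the associated bundle with fiber $P$, and $L$ the line
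bundle on $E$ associated with $\cO(-1,\dots,-1)$. Let $\pi_k:E\to F_k$
be the map forgetting the $k$-th factor. On $F_k$ there is a vector
bundle $\cN_k$ of rank $p$, whose fiber at $(\ell_j)_{j\ne k}$ is
$U_k\otimes\bigotimes_{j\ne k}\ell_j$. We have $E=\Pbb(\cN_k)$, and the
tautological line bundle is $L$ for every $k$. The inclusions
$L\subset\pi_k^*\cN_k$ define morphisms
$$v_k:Z=\Pbb_E(L\oplus\cO)\longrightarrow
V_k=\Pbb_{F_k}(\cN_k\oplus\cO)\quad,\qquad k=0,\dots,p\quad.$$
Each $v_k$ is the blow-up of the section $\Pbb(\cO)$, of
codimension~$p$. Its exceptional divisor is the section $\Pbb(\cO)$ of
$Z\to E$, which does not depend on $k$. So the $v_k$ form a
$K$-family.

Write $\overline H{}^*$ for integral cohomology modulo torsion.

\begin{lemma}\label{plane}
There is no class $y\in\overline H{}^{2(q-1)}(E)$ such that
$\pi_{k*}y=c_{q-p}(TF_k)$ for all $k=0,\dots,p$.
\end{lemma}

\begin{proof}
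Suppose that $y$ exists. By the Serre spectral sequence, the
cohomology of $E$ and of $F_k$ agrees in degrees $\le2q$ with the
$G$-equivariant cohomology of their fibers over $B$. So we may regard
all our classes as equivariant classes. Then $c(TF_k)$ is the
equivariant Chern class of $\prod_{j\ne k}\Pbb(U_j)$, multiplied by a
class $b=1+\cdots\in H^*(BG)$ representing $c(TB)$. Restrict to the
diagonal torus $T\subset G$. The $T$-equivariant cohomology of a
product of projective spaces has no torsion, so our equations hold
there exactly.

Index the basis of each $U_k$ by $\Fbb_p$, and let $\epsilon_{k,m}$ be
the corresponding characters of the diagonal torus of $GL(U_k)$. The
$T$-fixed points of $P$ are indexed by
$s=(s_0,\dots,s_p)\in\Fbb_p^{p+1}$, and the characters
$\epsilon_s=\sum_k\epsilon_{k,s_k}$ generate the character group of
$T$. Let $y(s)\in H^*(BT)$ be the restriction of $y$ to the point $s$.

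Let $\Pi=\Fbb_p^2$, and choose vectors $\tau_0,\dots,\tau_p$ spanning
the $p+1$ lines through the origin of $\Pi$. The assignment
$\epsilon_{k,m}\mapsto m\tau_k$ defines a ring homomorphism
$$\theta:H^*(BT)\to\Sym_{\Fbb_p}\Pi\quad,\qquad
\theta(\epsilon_s)=\tau(s):=\sum_ks_k\tau_k\quad.$$
For $h\in\Fbb_p^{p+1}$, shifting the bases cyclically by $h$ gives an
element of $G$ that normalizes $T$. It sends the point $s$ to $s+h$,
and $\epsilon_s$ to $\epsilon_{s+h}$. As $y$ is $G$-equivariant, it
sends $y(s)$ to $y(s+h)$. If $\tau(h)=0$, it also preserves $\theta$.
Hence $\theta(y(s))=Y(\tau(s))$ for some function $Y:\Pi\to\Sym\Pi$.

At every fixed point, $\theta$ maps the tangent weights of $\Pbb(U_k)$
to the nonzero multiples of $\tau_k$. So it maps the Euler class of
$\Pbb(U_k)$ to $\omega_k:=-\tau_k^{p-1}\ne0$, and the total Chern
class to $1+\omega_k$. The localization formula for $\pi_k$ now shows
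that, for every affine line $\ell\subset\Pi$ parallel to $\tau_k$,
$$\sum_{x\in\ell}Y(x)=S_k:=
\Big[\theta(b)\,\omega_k\prod_{j\ne k}(1+\omega_j)\Big]_{q-1}\quad,$$
where the brackets denote the part of degree $q-1$. Summing over $p$
parallel lines gives $\sum_{x\in\Pi}Y(x)=pS_0=0$. Summing over the
$p+1$ lines through the origin then gives
$$\sum_kS_k=p\,Y(0)+\sum_{x\in\Pi}Y(x)=0\quad.$$

On the other hand, the polynomial
$$X\prod_k(X^{p-1}+\omega_k)=\prod_{x\in\Pi}(X+x)$$
is additive, so it involves only $X$, $X^p$ and $X^q$. Hence the
elementary symmetric functions $\eta_r$ of $\omega_0,\dots,\omega_p$
vanish for $1\le r\le p-1$, and
$$\sum_k\omega_k\prod_{j\ne k}(1+\omega_j)=\sum_rr\,\eta_r
=\eta_{p+1}=\omega_0\cdots\omega_p\quad.$$
This product is nonzero and homogeneous of degree $q-1$. Thus
$\sum_kS_k=\omega_0\cdots\omega_p\ne0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sharp}]
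For a $\Pbb^d$-bundle $f:X'\to X$ we have
$f_*c_m(TX')=(d+1)\,c_{m-d}(TX)$. Consider the map of lattices
$$\varphi=(\pi_{k*})_k:\overline H{}^{2(q-1)}(E)\to
H':=\bigoplus_k\overline H{}^{2(q-p)}(F_k)\quad.$$
Let $I$ be its image, and let $c=(c_{q-p}(TF_k))_k\in H'$. Then
$pc=\varphi(c_{q-1}(TE))$ lies in $I$, and by Lemma~\ref{plane} it
does not lie in $pI$. So there is a homomorphism $\chi:I\to\Zbb$ with
$\chi(pc)$ prime to $p$.

Write $i=sq+r$ with $0\le r<q$. We may assume $s\ge1$. Let $m=p^3-2$,
so that $r\le m$ and $\binom{m+1}r\equiv\pm1$ modulo $p$. Take the
$K$-family
$$Z^s\times\Pbb^m\longrightarrow
V_{k_1}\times\cdots\times V_{k_s}\times\Pbb^m\quad,\qquad
0\le k_1,\dots,k_s\le p\quad,$$
and suppose that $C$ pushes forward to $N$ times the $i$-th Chern
class of each member. Push $C$ forward to $E^s\times\Pbb^m$, and let
$y$ be the K\"unneth component of its cohomology class in
$$\overline H{}^{2(q-1)}(E)^{\otimes s}\otimes H^{2r}(\Pbb^m)
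\cong\overline H{}^{2(q-1)}(E)^{\otimes s}\quad.$$
The compositions $Z\to E\to F_k$ and $Z\to V_k\to F_k$ agree, and
$c_q(TV_k)$ pushes forward to $(p+1)\,c_{q-p}(TF_k)$. Therefore
$$\varphi^{\otimes s}(y)=uN\,c^{\otimes s}\quad,\qquad
u=(p+1)^s\binom{m+1}r\quad.$$
Since $I^{\otimes s}$ injects into $(H')^{\otimes s}$, the equality
$p^s\varphi^{\otimes s}(y)=uN\,(pc)^{\otimes s}$ holds in
$I^{\otimes s}$. Applying $\chi^{\otimes s}$ shows that $p^s$ divides
$uN\chi(pc)^s$. Both $u$ and $\chi(pc)$ are prime to $p$, so $p^s$
divides $N$.
\end{proof}

\end{document}
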